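\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\Delta x}
\newcommand{\dt}{\Delta t}
\newcommand{\GV}{\mathcal G_{VV}}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\TV}{TV}

\begin{document}

\title[Sharp convergence rates at traffic junctions]{Sharp convergence rates for viscous and Godunov approximations at traffic junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study vanishing viscosity solutions of scalar conservation laws on a junction of $m$ incoming and $n$ outgoing roads. The fluxes are Lipschitz, and nothing is assumed on their shape or nonlinearity. We prove well-posedness and show that, for $BV$ data, the $L^1$ error is $O(\eps^{1/4})$ for the viscous approximation and $O(\dx^{1/3})$ for the Godunov scheme. Both rates are optimal for every $m$ and $n$, even for smooth strictly concave fluxes and Lipschitz data, so Kuznetsov's rate $1/2$ fails at a junction. For the Godunov scheme we recover the rate $1/2$ for triangular fluxes and, up to a logarithm, for uniformly concave ones. The main tool is a perturbation of monotone schemes by dry friction.
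\end{abstract}

\maketitle

\section{Introduction}
Let $m$ incoming roads, each a copy of $\R_-$, meet $n$ outgoing roads, each a copy of $\R_+$, at $x=0$. The density $\rho_h\in[0,R]$ on the $h$-th road obeys
\begin{equation}\label{eq:basic}
\rho_{h,t}+f_h(\rho_h)_x=0,\qquad h=1,\dots,N:=m+n,
\end{equation}
where the indices $h\le m$ label the incoming roads. Coclite and Garavello \cite{CG} regularized \eqref{eq:basic} by a viscosity $\eps$, requiring continuity of the density and conservation of mass at the junction. Andreianov, Coclite and Donadello \cite{ACD} characterized the limit $\eps\to0$ intrinsically. They proved well-posedness, and convergence without rate of the viscous and Godunov approximations, under two assumptions:
\begin{enumerate}
\item[\textbf{(F)}] each $f_h$ is Lipschitz, $f_h(0)=f_h(R)=0$, and $f_h'(\rho)(\bar\rho_h-\rho)>0$ a.e.\ for some $\bar\rho_h\in\,]0,R[$;
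\item[\textbf{(NLD)}] no $f_h'$ is constant on a non-trivial interval.
\end{enumerate}
Our purpose is to find the rates of convergence. We work under a weaker hypothesis, whose inequalities serve to keep the densities in $[0,R]$:
\begin{enumerate}
\item[\textbf{(Lip)}] each $f_h$ is $L$-Lipschitz on $[0,R]$, and
\[
\sum_{h\le m}f_h(0)\ge\sum_{h>m}f_h(0),\qquad \sum_{h\le m}f_h(R)\le\sum_{h>m}f_h(R).
\]
\end{enumerate}
Under \textbf{(Lip)} the problem is well posed and both approximations converge. For $BV$ data we obtain the following $L^1$ estimates.
\begin{itemize}
\item The viscous error is $O(\eps^{1/4})$ (Theorem~\ref{th:visc}), and the error of monotone three-point schemes is $O(\dx^{1/4})$ (Theorem~\ref{th:wp}).
\item The error of the Godunov scheme of \cite{ACD} is $O(\dx^{1/3})$. Under \textbf{(F)} it is $O(\dx^{1/2})$ if $|f_h'|\ge c>0$, and $O((\dx|\log\dx|)^{1/2})$ if $f_h''\le-c<0$ (Theorem~\ref{th:god}).
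\item Neither $\eps^{1/4}$ nor $\dx^{1/3}$ can be replaced by a function of smaller order, even for $C^\infty$ strictly concave fluxes satisfying \textbf{(F)} and \textbf{(NLD)} (Theorem~\ref{th:sharp}).
\end{itemize}

The qualitative theory has grown considerably since \cite{ACD}. General germs and numerical schemes on networks are studied in \cite{MFR,FMR,Towers,Monneau}. For $m=n=1$, that is, for a flux with one spatial discontinuity, general or degenerate fluxes are treated in \cite{AKR,AC,GS,Mitrovic}. Our well-posedness statement overlaps with these works, and our main contribution is the set of rates.

On a single road the error is of order $1/2$ by Kuznetsov's theorem \cite{Kuz}, and this order is optimal \cite{Sabac}. The proof needs a bound on the total variation, which may blow up at an interface \cite{ADGG}. For discontinuous fluxes, the order $1/2$ was obtained for finite volume schemes by Badwaik and Ruf \cite{BR} in the strictly monotone case, and by Ghoshal, Towers and Vaidya \cite{GTV} for fluxes $g(\beta(x,u))$ with $\beta$ bi-Lipschitz in $u$. Canc\`es and Seguin \cite{CS} proved the order $1/3$ for the Godunov scheme with a single flux and a point constraint. Ghoshal and Towers \cite{GT} obtained the order $1/2$ for front tracking with two smooth fluxes. It is pointed out in \cite{GTV} that the order $1/2$ for finite volume schemes is unknown for non-monotone fluxes, even with one discontinuity. Theorems~\ref{th:god} and~\ref{th:sharp} address this question for vanishing viscosity solutions. We know of no earlier rate for either approximation under \textbf{(F)} and \textbf{(NLD)}.

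\begin{remark}
The exponents have a simple explanation. A flux of total variation one can oscillate $1/a$ times with amplitude $a$. When it enters a road with characteristic speed $a\ll1$, it creates density oscillations of size one and wavelength $a^2$ over a length $a$. Viscosity erases them if $a^4\lesssim\eps$. The numerical viscosity of the Godunov scheme on that road is $a\dx$, so it erases them if $a^3\lesssim\dx$. In both cases the error is of order $a$.
\end{remark}

Two finer questions about uniformly concave fluxes are not settled here: whether the viscous rate improves to $1/2$, and whether the logarithm in the Godunov estimate can be removed.

\subsection{Preliminaries}
\subsubsection{Functional framework}
We reflect the incoming roads. Put $u_h(t,x)=\rho_h(t,-x)$, $g_h=-f_h$ for $h\le m$, and $u_h=\rho_h$, $g_h=f_h$ for $h>m$. Then \eqref{eq:basic} and \textbf{(Lip)} read
\begin{equation}\label{eq:g}
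u_{h,t}+g_h(u_h)_x=0\quad(x>0),\qquad \sum_hg_h(0)\le0\le\sum_hg_h(R).
\end{equation}
Data belong to $X=L^\infty(\R_+;[0,R]^N)$. We write $\|u\|=\sum_h\|u_h\|_{L^1(\R_+)}$, $\TV(u)=\sum_h\TV(u_h)$ and $q_h(a,b)=\sign(a-b)(g_h(a)-g_h(b))$. Local spaces refer to the closed half-line, and $I[a,b]$ is the closed interval with endpoints $a,b$. The index $h$ is dropped when one road is considered. We fix $T>0$ and a standard mollifier $\omega_\delta$ supported in $]-\delta,\delta[$. Unless stated otherwise, $C$ depends only on $N,R,L,T$ and a bound for the total variation of the datum.

\subsubsection{Monotone numerical fluxes}
A \emph{monotone flux} for $g$ with constant $\Lambda\ge L$ is a function $\Phi(a,b)$ on $[0,R]^2$ that is non-decreasing in $a$, non-increasing in $b$, $\Lambda$-Lipschitz in each variable, and satisfies $\Phi(a,a)=g(a)$. In particular,
\begin{equation}\label{eq:E}
\Phi(a,b)\le g(z)\ \text{ if }a\le z\le b,\qquad \Phi(a,b)\ge g(z)\ \text{ if }a\ge z\ge b.
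\end{equation}
The Godunov flux $G(a,b)$ equals $\min_{[a,b]}g$ for $a\le b$ and $\max_{[b,a]}g$ for $a\ge b$. It is a monotone flux with constant $L$.

\subsubsection{Boundary traces}
We use Panov's trace theorem \cite{Panov} in the form of \cite[Theorem~2.1, Remarks~2.2 and~2.3]{AKR}, which holds for any continuous $g$. To each $[0,R]$-valued Kruzhkov solution $u$ of $u_t+g(u)_x=0$ in $\{t>0,\ x>0\}$ one can associate a measurable $\gamma u:\R_+\to[0,R]$, with $\gamma k=k$ for constants, so that any two such solutions satisfy
\begin{equation}\label{eq:trace}
\lim_{\alpha\to0^+}\frac1\alpha\int_0^T\!\!\int_0^\alpha|q(u,\hat u)-q(\gamma u,\gamma\hat u)|\,dx\,dt=0.
\end{equation}
If $g$ is constant on no interval, $\gamma u$ is the strong trace of $u$.

\subsection{Admissible solutions and the outline of the paper}
The vanishing viscosity germ of \cite{ACD} is
\[
\GV=\Bigl\{k\in[0,R]^N:\ \sum_hg_h(k_h)=0,\ \ \exists p\in[0,R]\ \ \forall h\ \ G_h(p,k_h)=g_h(k_h)\Bigr\}.
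\]
\begin{definition}\label{def:adm}
A measurable $u:\R_+^2\to[0,R]^N$ is an admissible solution with datum $u^0\in X$ if each $u_h$ is a Kruzhkov solution of \eqref{eq:g} in $\{x>0\}$ with datum $u_h^0$, and
\begin{equation}\label{eq:adp}
\sum_h\iint\bigl\{|u_h-k_h|\xi_t+q_h(u_h,k_h)\xi_x\bigr\}\,dx\,dt\ge0
\end{equation}
for all $k\in\GV$ and all non-negative $\xi\in C_c^\infty(]0,\infty[\times[0,\infty[)$.
\end{definition}
Under \textbf{(F)} and \textbf{(NLD)} this is the notion of \cite{ACD}, by Lemma~\ref{lem:traces} below.

Section~\ref{sec:germ} measures the failure of the junction condition, and Section~\ref{sec:friction} introduces dry friction. Sections~\ref{sec:wp}--\ref{sec:god} contain the upper bounds, and Section~\ref{sec:sharp} the lower bounds.

\section{A quantitative form of admissibility at the junction}\label{sec:germ}
\subsection{The defect from the germ}
For $a\in[0,R]^N$, the function $p\mapsto\sum_hG_h(p,a_h)$ is continuous and non-decreasing. By \eqref{eq:g} and \eqref{eq:E} it is non-positive at $0$ and non-negative at $R$. Let $p_a$ be its smallest zero. Since every term is non-decreasing in $p$,
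\begin{equation}\label{eq:samesign}
\sum_h|G_h(p,a_h)-G_h(p_a,a_h)|=\Bigl|\sum_hG_h(p,a_h)\Bigr|\qquad\text{for all }p.
\end{equation}
Hence $\GV$ is the zero set of the \emph{defect}
\[
d(a)=\sum_h|G_h(p_a,a_h)-g_h(a_h)|.
\]
The first two items below quantify the dissipativity and maximality of $\GV$ proved in \cite{ACD}.

\begin{lemma}\label{lem:d}
Let $a,b\in[0,R]^N$.
\begin{itemize}
\item[(i)] We have $\sum_hq_h(a_h,b_h)\le d(a)+d(b)$.
\item[(ii)] There is $k\in\GV$ with $\sum_hq_h(a_h,k_h)=d(a)$.
\item[(iii)] If $p\in[0,R]$ and $\sum_hc_h=0$, then $d(a)\le\sum_h|g_h(a_h)-c_h|+2\sum_h|G_h(p,a_h)-c_h|$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We may assume $p_a\ge p_b$. The numbers $e_h=G_h(p_a,a_h)-G_h(p_b,b_h)$ sum to zero, and $e_h\ge0$ whenever $a_h\le b_h$. Thus $\sum_h\sign(a_h-b_h)e_h\le0$. Replacing $e_h$ by $g_h(a_h)-g_h(b_h)$ changes this sum by at most $d(a)+d(b)$.

(ii) Choose $k_h\in I[p_a,a_h]$ with $g_h(k_h)=G_h(p_a,a_h)$. This is a minimum point of $g_h$ on the interval if $p_a\le a_h$, and a maximum point otherwise. Therefore $G_h(p_a,k_h)=g_h(k_h)$ and $q_h(a_h,k_h)=|g_h(a_h)-g_h(k_h)|$.

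(iii) Use \eqref{eq:samesign}, whose right-hand side is at most $\sum_h|G_h(p,a_h)-c_h|$, and the triangle inequality.
\end{proof}

\subsection{Reformulation in terms of traces}
\begin{lemma}\label{lem:traces}
Let each $u_h$ be a Kruzhkov solution in $\{x>0\}$. Then \eqref{eq:adp} holds for all $k$ and $\xi$ if and only if $\gamma u(t)\in\GV$ for a.e.\ $t$.
\end{lemma}
\begin{proof}
In \eqref{eq:adp} take $\xi=\beta(t)(1-x/\alpha)^+$ with $\beta\ge0$, and let $\alpha\to0$. For a.e.\ $t$ we get $\sum_hq_h(\gamma u_h(t),k_h)\le0$ for all $k$ in a countable dense subset of $\GV$, hence for all $k\in\GV$. By Lemma~\ref{lem:d}(ii), $d(\gamma u(t))=0$.

Conversely, test the Kruzhkov inequalities with $\xi\min\{1,x/\alpha\}$. In the limit, the left-hand side of \eqref{eq:adp} is at least $-\int\xi(t,0)\sum_hq_h(\gamma u_h,k_h)\,dt$. This is non-negative by Lemma~\ref{lem:d}(i).
\end{proof}

\subsection{Almost stationary boundary layers}
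The next lemma will bound the defect wherever the numerical flux is almost constant in space.
\begin{lemma}\label{lem:layer}
Let $\Phi$ be a monotone flux for $g$ with constant $\Lambda$. Let $V_0,\dots,V_{J+1}\in[0,R]$ and $F_j=\Phi(V_j,V_{j+1})$, and suppose that $|F_j-F_0|\le\sigma$ for $0\le j\le J$. Then
\[
|G(V_0,V_j)-F_0|\le\sigma+|g(V_j)-F_0|\quad(1\le j\le J),\qquad
\sum_{j=1}^J|g(V_j)-F_0|\le J\sigma+2\Lambda R.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:E}, the sequence $(V_j)$ can cross a level $z$ upwards only if $g(z)\ge F_0-\sigma$, and downwards only if $g(z)\le F_0+\sigma$. If $V_j>V_0$, every level of $[V_0,V_j]$ is crossed upwards, so $F_0-\sigma\le G(V_0,V_j)\le g(V_j)$. The case $V_j<V_0$ is symmetric, and $V_j=V_0$ is trivial. This proves the first bound.

Suppose that $e_j:=g(V_j)-F_0-\sigma>0$. Then $F_j\le g(V_j)-e_j$, which forces $V_{j+1}\ge V_j+e_j/\Lambda$. On $]V_j,V_j+e_j/\Lambda[$ we have $g>F_0+\sigma$, so all later terms of the sequence stay above this interval. These intervals are therefore disjoint, and $\sum_je_j^+\le\Lambda R$. Symmetrically, $\sum_j(F_0-\sigma-g(V_j))^+\le\Lambda R$.
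\end{proof}

\section{Monotone schemes with dry friction}\label{sec:friction}
\subsection{The schemes}
Fix $\dx,\dt>0$ and $\eps\ge0$ with $\eps+\dx\le1$. Let $\Phi_h^0$ be monotone fluxes for $g_h$ with constant $L$ (enlarging $L$ if needed). Put
\[
\Phi_h(a,b)=\Phi_h^0(a,b)-\eps\,\frac{b-a}{\dx},\qquad \Lambda=L+\frac{\eps}{\dx},\qquad\lambda=\frac{\dt}{\dx}.
\]
We always impose the CFL condition $2\lambda\Lambda\le1$.

A grid function $U=(U_{h,j})_{j\ge1}$ is identified with the step function equal to $U_{h,j}$ on the cell $I_j=\,](j-1)\dx,j\dx[$. For $U\in X$, let $p$ be the smallest zero of $\sum_h\Phi_h(\cdot,U_{h,1})$, which exists as in Section~\ref{sec:germ}. Set $U_{h,0}=p$ for all $h$, and
\[
F_{h,j}(U)=\Phi_h(U_{h,j},U_{h,j+1}),\qquad (\cS U)_{h,j}=U_{h,j}-\lambda(F_{h,j}-F_{h,j-1}).
\]
Thus $\sum_hF_{h,0}=0$. The numerical solution is $u^\Delta(t)=\cS^sU^0$ for $s\dt\le t<(s+1)\dt$, where $U^0$ consists of the cell averages of $u^0$. The choice $\eps=0$, $\Phi_h=G_h$ is the Godunov scheme of \cite{ACD}.

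We recall the classical consequences of monotonicity \cite{CM}. On each road $(\cS U)_j=H(U_{j-1},U_j,U_{j+1})$, where $H$ is non-decreasing in all its arguments and $H(k,k,k)=k$. Moreover $p$ is non-decreasing in $U$. So $\cS$ preserves $X$ and the order, and $|\cS U-\cS\hat U|\le\cS(U\vee\hat U)-\cS(U\wedge\hat U)$. With $Y=|U-\hat U|$ and $\mathcal F_{h,j}=F_{h,j}(U\vee\hat U)-F_{h,j}(U\wedge\hat U)$, this reads
\begin{equation}\label{eq:kato}
|\cS U-\cS\hat U|_{h,j}\le Y_{h,j}-\lambda(\mathcal F_{h,j}-\mathcal F_{h,j-1}),\qquad\sum_h\mathcal F_{h,0}=0.
\end{equation}
Summation gives the contraction property $\|\cS U-\cS\hat U\|\le\|U-\hat U\|$.

Fix a smooth $\psi>0$ equal to $1$ on $[0,2]$ and to $e^{-x}$ for large $x$. For $j\ge1$ we have $|\mathcal F_j+\eps(Y_{j+1}-Y_j)/\dx|\le L(Y_j+Y_{j+1})$. Multiply \eqref{eq:kato} by $\psi(j\dx)$ and sum by parts, twice for the term containing $\eps$. The weighted sum grows at most by a factor $1+C\dt$ per step. Hence, with $C$ independent of the data,
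\begin{equation}\label{eq:weight}
\sup_{t\le T}\|\psi(u^\Delta-\hat u^\Delta)(t)\|\le C\|\psi(u^0-\hat u^0)\|.
\end{equation}

\subsection{Dry friction}
Let $\kappa\ge0$ be an integrable grid function. Starting from a grid function $V^0\in X$, let $Z^s$ be the cellwise truncation of $\cS V^s-V^s$ to $[-\kappa\dt,\kappa\dt]$, and set
\begin{equation}\label{eq:friction}
V^{s+1}=\cS V^s-Z^s,\qquad W^s=V^{s+1}-V^s.
\end{equation}
In each cell $V^{s+1}$ lies between $V^s$ and $\cS V^s$, and
\begin{equation}\label{eq:stick}
Z^s=\kappa\dt\,\sign W^s\quad\text{wherever }W^s\ne0.
\end{equation}
This is the threshold rule familiar from hysteresis theory \cite{Visintin}. Its effect here is that every reversal of direction in a cell consumes a fixed part of the non-increasing quantity $\|W^s\|$.

\begin{proposition}\label{prop:friction}
Assume $\|\cS V^0-V^0\|\le K\dt$. Then for all $s$,
\begin{gather}
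\|V^s-\cS^sV^0\|\le s\dt\|\kappa\|,\qquad \|W^s\|\le K\dt,\label{eq:f1}\\
\sum_{r\ge0}\|\kappa W^r\|\le R\,(\|\kappa\|+K/2),\label{eq:f2}\\
\TV(V^s)\le\TV(V^0)+\sum_{r<s}\sum_h|W^r_{h,1}|.\label{eq:f3}
\end{gather}
\end{proposition}
\begin{proof}
The first bound follows from contraction and $\|Z^s\|\le\dt\|\kappa\|$. By \eqref{eq:friction},
\[
W^{s+1}+(Z^{s+1}-Z^s)=\cS V^{s+1}-\cS V^s.
\]
By \eqref{eq:stick} and $|Z^s|\le\kappa\dt$, the two terms on the left never have opposite signs. Contraction therefore gives
\[
\|W^{s+1}\|+\|Z^{s+1}-Z^s\|\le\|W^s\|.
\]
Since $\|W^0\|\le K\dt$, we obtain \eqref{eq:f1} and $\sum_s\|Z^{s+1}-Z^s\|\le K\dt$.

Fix a cell with $\kappa>0$, and let $\ell$ be the number of sign changes of $(W^s)_s$ in it, zeros being ignored. By \eqref{eq:stick}, $2\ell\kappa\dt\le\sum_s|Z^{s+1}-Z^s|$. The sequence $(V^s)_s$ consists of $\ell+1$ monotone pieces, so $\sum_s|W^s|\le(\ell+1)R$. Multiplying by $\kappa\dx$ and summing over the cells gives \eqref{eq:f2}.

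For \eqref{eq:f3} we use Harten's argument \cite{Harten}. On one road put $D_j=V^s_{j+1}-V^s_j$. Monotonicity of $\Phi$ and the CFL condition allow us to write $(\cS V^s-V^s)_j$ as $c_jD_j-c_j'D_{j-1}$ with $c_j,c_j'\in[0,\frac12]$. Since $W_j^s$ is this number times a factor in $[0,1]$, it has a representation of the same kind. We use the latter for $j\ge2$ and set $c_1=c_1'=0$. Then for $j\ge1$,
\[
V^{s+1}_{j+1}-V^{s+1}_j=(1-c_j-c'_{j+1})D_j+c_{j+1}D_{j+1}+c_j'D_{j-1}-\mathbf 1_{\{j=1\}}W_1^s.
\]
The three coefficients are non-negative. Take absolute values and sum over $j$.
\end{proof}

We write $v(t)=V^s$ for $s\dt\le t<(s+1)\dt$. For $k\in[0,R]$, let $E_j(t,k)$ be the piecewise affine function of $t$ with $E_j(s\dt,k)=|V_j^s-k|$. Put
\[
Q(a,b;k)=\Phi(a\vee k,b\vee k)-\Phi(a\wedge k,b\wedge k),\qquad Q_j^s(k)=Q(V_j^s,V_{j+1}^s;k).
\]
The monotonicity of $H$ and the bound $|Z^s|\le\kappa\dt$ give, on each road,
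\begin{equation}\label{eq:cell}
\partial_tE_j(t,k)+\frac{Q_j^s(k)-Q_{j-1}^s(k)}{\dx}\le\kappa_j,\qquad j\ge1,\quad s\dt<t<(s+1)\dt.
\end{equation}

\section{Well-posedness and an error estimate for monotone schemes}\label{sec:wp}
In this section we establish the following theorem.
\begin{theorem}\label{th:wp}
Assume \textbf{\upshape(Lip)}. Every $u^0\in X$ gives rise to a unique admissible solution $u$, and $u\in C(\R_+;L^1_{loc})$. Two admissible solutions satisfy
\begin{equation}\label{eq:contr}
\sum_h\int_0^M|u_h-\hat u_h|(t,x)\,dx\le\sum_h\int_0^{M+Lt}|u_h^0-\hat u_h^0|\,dx\qquad(M,t>0).
\end{equation}
The schemes of Section~\ref{sec:friction} converge to $u$ in $L^\infty(0,T;L^1_{loc})$ as $\eps+\dx\to0$. If $u^0\in BV$, then
\begin{equation}\label{eq:rate}
\sup_{t\le T}\|u^\Delta(t)-u(t)\|\le C(\eps+\dx)^{1/4}.
\end{equation}
\end{theorem}

\subsection{Comparison of two schemes}
\begin{proposition}\label{prop:cauchy}
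Let $u^0\in X\cap BV$ and $0<\theta\le1$. Let $u^\Delta$ and $\hat u^\Delta$ be computed from $u^0$ by two schemes, each of which satisfies $\eps+\dx\le\theta^4$. Then $\sup_{t\le T}\|u^\Delta(t)-\hat u^\Delta(t)\|\le C\theta$.
\end{proposition}
\begin{proof}
Set $\delta=\theta^2$. The first three steps apply to each of the two schemes, for times up to $T+2$.

\smallskip\noindent\emph{Step 1: choice of the friction.}
Let $V^0$ be the cell averages of $\tilde u^0=\omega_\delta*(u^0\mathbf 1_{\{x>3\delta\}})$. Then
\[
\|V^0-U^0\|\le C\delta,\qquad \TV(V^0)\le C,\qquad \|\tilde u^0_{xx}\|\le C/\delta,\qquad V^0_{h,1}=V^0_{h,2}=0.
\]
We claim that $K=\sum_h\sum_{j\ge1}|F_{h,j}(V^0)-F_{h,j-1}(V^0)|\le C$. The terms with $j\ge2$ contribute at most $2L\TV(V^0)+\eps\|\tilde u^0_{xx}\|\le C$. As $F_{h,0}=\Phi_h(p,0)\ge g_h(0)=F_{h,1}$, the terms with $j=1$ contribute $-\sum_hg_h(0)\le NLR$.

Let $J=\lceil3\delta/\dx\rceil$, and on each road choose
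\[
\kappa_1=\theta/\dx,\qquad \kappa_j=1/\theta\quad(2\le j\le J),\qquad\kappa_j=0\quad(j>J).
\]
Then $\|\kappa\|\le4N\theta$, and \eqref{eq:f2} gives $\theta\sum_{s,h}|W^s_{h,1}|\le C$. By Proposition~\ref{prop:friction},
\begin{equation}\label{eq:v}
\|v(t)-u^\Delta(t)\|\le C\theta,\qquad\|v(t)-v(t')\|\le C(|t-t'|+\dt),\qquad\TV(v(t))\le C/\theta.
\end{equation}

\smallskip\noindent\emph{Step 2: the defect near the junction.}
Write $F^s=F(V^s)$ and $\sigma^s=\sum_h\sum_{j=1}^J|F^s_{h,j}-F^s_{h,j-1}|$. We have $\dt|F^s_j-F^s_{j-1}|=\dx|W^s_j+Z^s_j|$, and $\theta\kappa_j\ge1$ for $j\le J$. Hence $\dt\,\sigma^s\le\theta\|\kappa W^s\|+\dt\|\kappa\|$, and \eqref{eq:f2} yields
\[
\sum_{s\dt\le T+2}\dt\,\sigma^s\le C\theta.
\]
Apply Lemma~\ref{lem:d}(iii) to $a=(V^s_{h,j})_h$, with $c_h=F^s_{h,0}$ and with $p$ the common value $V^s_{h,0}$. Together with Lemma~\ref{lem:layer} this gives
\[
\sum_{j=1}^Jd\bigl((V^s_{h,j})_h\bigr)\le2NJ\sigma^s+3\sum_h\sum_{j=1}^J|g_h(V^s_{h,j})-F^s_{h,0}|\le5NJ\sigma^s+6N\Lambda R.
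\]
Since $3\delta\le J\dx\le4\delta$ and $\Lambda\dx\le C\theta^4$, we conclude that
\begin{equation}\label{eq:defect}
\frac1\delta\int_0^{T+2}\!\!\int_0^{3\delta}d(v(t,x))\,dx\,dt\le C\theta.
\end{equation}

\smallskip\noindent\emph{Step 3: approximate entropy inequalities.}
Regard $E_j$ as a step function of $x$, and interpolate the values $Q_j^s(k)$ affinely between the nodes $j\dx$. Then \eqref{eq:cell} becomes, in the sense of distributions on each road,
\begin{equation}\label{eq:approx}
\partial_t\bigl(|v-k|+A_k\bigr)+\partial_x\bigl(q(v,k)+B_k\bigr)\le\kappa.
\end{equation}
The number $Q(a,b;k)$ is within $\Lambda|b-a|$ of both $q(a,k)$ and $q(b,k)$. So on the cell $I_j$ during the $s$-th step, uniformly in $k$,
\[
|A_k|\le A:=|W^s_j|,\qquad |B_k|\le B:=\Lambda\bigl(|V^s_{j+1}-V^s_j|+|V^s_j-V^s_{j-1}|\bigr).
\]
By \eqref{eq:f1} and \eqref{eq:v}, $\|A(t)\|\le C\theta^4$ and $\|B(t)\|\le C\theta^3$.

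\smallskip\noindent\emph{Step 4: doubling of variables.}
We argue as in \cite{Kuz,BP}, but away from the junction. Let $v,\hat v$ be the functions attached to the two schemes. By \eqref{eq:v} it suffices to bound $\|v(t_1)-\hat v(t_1)\|$ for $2\theta\le t_1\le T$. Take
\[
\varphi=\beta(t)\chi(x)\omega_\theta(t-t')\omega_\delta(x-x').
\]
Here $\chi$ increases from $0$ to $1$ on $[\delta,2\delta]$, while $\beta$ increases from $0$ to $1$ on $[\theta,2\theta]$ and decreases back to $0$ on $[t_1,t_1+\theta]$. Both are smooth and locally constant elsewhere, with $|\chi'|\le C/\delta$ and $|\beta'|\le C/\theta$. The unbounded support causes no difficulty, because $v(t)-u^0$ and $\hat v(t')-u^0$ are bounded in $L^1$ and $u^0\in BV$.

Use \eqref{eq:approx} for $v_h(t,x)$ with $k=\hat v_h(t',x')$, then with the roles exchanged, and add. We get
\begin{multline*}
-\iiiint\sum_h|v_h-\hat v_h|\,\beta'\chi\,\omega_\theta\omega_\delta
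\le\iiiint\sum_hq_h(v_h,\hat v_h)\,\beta\chi'\omega_\theta\omega_\delta\\
+C\sup_{t\le T+2}\Bigl(\|\kappa\|+\|\hat\kappa\|+\frac{\|A\|+\|\hat A\|}{\theta}+\frac{\|B\|+\|\hat B\|}{\delta}\Bigr).
\end{multline*}
The second line is at most $C\theta$. In the integral containing $\chi'\ge0$, both $x$ and $x'$ lie in $]0,3\delta[$. So it is at most $C\theta$ by Lemma~\ref{lem:d}(i) and \eqref{eq:defect}. By \eqref{eq:v}, the left-hand side equals
\[
\|v(t_1)-\hat v(t_1)\|-\|v(0)-\hat v(0)\|+O(\theta+\delta/\theta).
\]
Since $\|v(0)-\hat v(0)\|\le C\delta$, the proof is complete.
\end{proof}

\subsection{Uniqueness and existence of admissible solutions}
\begin{proof}[Proof of Theorem~\ref{th:wp}]
Uniqueness is proved as in \cite{ACD}. Two admissible solutions satisfy the Kato inequality inside each road \cite{Kruzkov}. Testing it with $\xi\min\{1,x/\alpha\}$, where $0\le\xi\in C_c^\infty([0,\infty[^2)$, and using \eqref{eq:trace}, we find
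\begin{multline*}
\sum_h\iint\bigl\{|u_h-\hat u_h|\xi_t+q_h(u_h,\hat u_h)\xi_x\bigr\}\,dx\,dt+\sum_h\int|u_h^0-\hat u_h^0|\,\xi(0,x)\,dx\\
\ge-\int\xi(t,0)\sum_hq_h(\gamma u_h,\gamma\hat u_h)\,dt.
\end{multline*}
The right-hand side is non-negative by Lemmas~\ref{lem:traces} and~\ref{lem:d}(i). Letting $\xi$ approach the indicator function of a trapezoid gives \eqref{eq:contr} for a.e.\ $t$.

Let $u^0\in X\cap BV$. By Proposition~\ref{prop:cauchy}, all the schemes have a common limit $u$ as $\eps+\dx\to0$, and \eqref{eq:rate} holds. By \eqref{eq:v}, $\|u(t)-u(t')\|\le C|t-t'|$.

To identify $u$, we use the Godunov scheme without friction. Since it converges strongly, its differences between neighbouring cells tend to zero in $L^1_{loc}$. Its numerical entropy fluxes therefore converge to $q_h(u_h,k)$, and \eqref{eq:cell} yields the Kruzhkov inequalities with datum $u^0$. Every $k\in\GV$ is a fixed point of this scheme. Take $\hat U=k$ in \eqref{eq:kato}, multiply by $\dx\,\xi(s\dt,(j-1)\dx)$ and sum by parts. The junction terms cancel, and the limit is \eqref{eq:adp}.

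A general $u^0\in X$ is a limit of $BV$ data in the norm $\|\psi\,\cdot\|$. By \eqref{eq:contr} the corresponding solutions converge in $C([0,T];L^1_{loc})$, and Definition~\ref{def:adm} is stable under this convergence. Convergence of the schemes then follows from \eqref{eq:weight}.
\end{proof}

\section{Viscous approximations converge at the rate $1/4$}\label{sec:visc}
In our notation the regularized problem of \cite{CG} is
\begin{equation}\label{eq:visc}
\begin{cases}
u^\eps_{h,t}+g_h(u_h^\eps)_x=\eps u^\eps_{h,xx},\qquad u^\eps(0)=u^0,\\[2pt]
u_1^\eps(t,0)=\dots=u_N^\eps(t,0),\qquad\sum_h\bigl(g_h(u_h^\eps)-\eps u^\eps_{h,x}\bigr)(t,0)=0.
\end{cases}
\end{equation}
A solution is a $[0,R]^N$-valued function in $C(\R_+;L^2_{loc})\cap L^2_{loc}(\R_+;H^1_{loc})$ that takes the datum, has equal components at $x=0$, and satisfies
\begin{equation}\label{eq:weak}
\sum_h\iint\bigl\{u_h^\eps\xi_{h,t}+(g_h(u_h^\eps)-\eps u^\eps_{h,x})\xi_{h,x}\bigr\}\,dx\,dt=0
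\end{equation}
for all $\xi_h\in C_c^\infty(]0,\infty[\times[0,\infty[)$ that agree at $x=0$.

\begin{theorem}\label{th:visc}
Assume \textbf{\upshape(Lip)}, and let $u^0\in X$, $0<\eps<1$. Problem \eqref{eq:visc} has a unique solution $u^\eps$, and its solution map is an $L^1$ contraction. As $\eps\to0$, $u^\eps$ converges in $C([0,T];L^1_{loc})$ to the admissible solution $u$. If $u^0\in BV$, then
\[
\sup_{t\le T}\|u^\eps(t)-u(t)\|\le C\eps^{1/4}.
\]
\end{theorem}
If \eqref{eq:visc} is solved with a regularized datum $u^0_\eps$, as in \cite{CG,ACD}, one adds $\|u^0_\eps-u^0\|$ to this bound.
\begin{proof}
We fix $\eps$ and let $\dx\to0$ in the scheme with $\Phi_h^0=G_h$.

Let $z$ be the difference of two solutions. Test \eqref{eq:weak} with $\psi^2z$, after the usual regularization in time and cut-off at infinity. Young's and Gronwall's inequalities give
\begin{equation}\label{eq:energy}
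\sup_{t\le T}\|\psi z(t)\|_{L^2}+\|\psi z_x\|_{L^2(]0,T[\times\R_+)}\le C_\eps\|\psi z(0)\|_{L^2}.
\end{equation}
In particular, solutions are unique.

Suppose that $u^0$ is smooth and compactly supported in $]0,\infty[$. As in Step~1 above, $\|\cS U^0-U^0\|\le K\dt$ for small $\dx$, with $K$ independent of $\dx$. By contraction, $U^s=\cS^sU^0$ satisfies
\[
\sum_{h,j}|F_{h,j}(U^s)-F_{h,j-1}(U^s)|=\|U^{s+1}-U^s\|/\dt\le K.
\]
Since $F_{h,j}=g_h(0)$ for large $j$, all the fluxes are bounded, and so is $\eps|U^s_{h,j+1}-U^s_{h,j}|/\dx$ for $j\ge0$. The piecewise affine interpolants of $(U^s_{h,j})_{j\ge0}$ at the nodes $j\dx$ are thus uniformly Lipschitz in $x$, and they agree at $x=0$. Together with the bound on $\|U^{s+1}-U^s\|$, this gives compactness in $L^\infty(0,T;L^1_{loc})$. Multiplying the scheme by $\dx\,\xi_h(s\dt,(j-1)\dx)$ and using $\sum_hF_{h,0}=0$, we see that every limit satisfies \eqref{eq:weak}. Hence $u^\eps$ exists and $u^\Delta\to u^\eps$.

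By \eqref{eq:energy}, \eqref{eq:weight} and density, both conclusions extend to all $u^0\in X$. By Fatou's lemma, $u^\eps$ inherits the contraction property and the estimates \eqref{eq:weight} and \eqref{eq:rate}. The latter is the claimed rate. The former extends the convergence $u^\eps\to u$ from $BV$ data to all of $X$.
\end{proof}

\section{The Godunov scheme converges faster}\label{sec:god}
In this section $\eps=0$, $\Phi_h=G_h$ and $\dx\le1/2$. The ratio $\lambda$ is fixed.
\begin{theorem}\label{th:god}
Let $u^0\in X\cap BV$ and $e(\dx)=\sup_{t\le T}\|u^\Delta(t)-u(t)\|$.
\begin{itemize}
\item[(i)] Under \textbf{\upshape(Lip)}, $e(\dx)\le C\dx^{1/3}$.
\item[(ii)] Under \textbf{\upshape(F)}, if $|f_h'|\ge c>0$ a.e.\ for all $h$, then $e(\dx)\le C\dx^{1/2}$.
\item[(iii)] Under \textbf{\upshape(F)}, if each $f_h$ satisfies either $|f_h'|\ge c>0$ a.e.\ or $f_h''\le-c<0$ in the sense of distributions, then $e(\dx)\le C(\dx|\log\dx|)^{1/2}$.
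\end{itemize}
In (ii) and (iii), $C$ may also depend on $\lambda$ and on the fluxes.
\end{theorem}

\subsection{Doubling of the time variable only}
For $\eps=0$ we have $\|\cS U^0-U^0\|\le(2L\TV(u^0)+NLR)\dt$. So Proposition~\ref{prop:friction} applies with $V^0=U^0$ and $K\le C$.
\begin{lemma}\label{lem:time}
Let $v,\hat v$ be two Godunov solutions with frictions $\kappa,\hat\kappa$ and mesh sizes at most $\dx$, both issued from the cell averages of $u^0$. Suppose that their total variations are bounded by $M\ge1$ up to time $T+2$. Then
\[
\sup_{t\le T}\|v(t)-\hat v(t)\|\le C\bigl(\|\kappa\|+\|\hat\kappa\|+\sqrt{M\dx}\bigr).
\]
\end{lemma}
\begin{proof}
On each road and at each step, choose $V_j^*\in I[V_j,V_{j+1}]$ with $g(V_j^*)=F_j$, for $j\ge0$. Then $G(V_j,V_j^*)=G(V_j^*,V_{j+1})=g(V_j^*)$. In particular $(V^*_{h,0})_h\in\GV$ and $(\cS V)_j=H(V^*_{j-1},V_j,V_j^*)$. Moreover,
\[
Q(V_j,V_j^*;k)\ge q(V_j^*,k)\ge Q(V_j^*,V_{j+1};k).
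\]
Indeed, equality holds when $k$ is not between the first two arguments of $Q$. If $V_j\le k\le V_j^*$, the left term is $g(V_j^*)-G(V_j,k)\ge g(V_j^*)-g(k)$. If $V_j^*\le k\le V_{j+1}$, the right term is $G(k,V_{j+1})-g(V_j^*)\le g(k)-g(V_j^*)$. The case $V_j>V_{j+1}$ is symmetric. Consequently \eqref{eq:cell} holds with $Q_j^s(k)$ replaced by $q(V_j^*,k)$.

Pick a point $y_j$ in each cell of the first mesh and a point $\hat y_j$ in each cell of the second, all distinct, and put $y_0=\hat y_0=0$. Let $w(t,\cdot)=V_j^*$ on $]y_j,y_{j+1}[$, and define $\hat w$ likewise. For fixed $t,t'$, the step function
\[
x\longmapsto\sum_hq_h\bigl(w_h(t,x),\hat w_h(t',x)\bigr)
\]
is non-positive near $0$ by Lemma~\ref{lem:d}(i). It tends to $0$ at infinity, where $w$ and $\hat w$ both tend to $u^0(+\infty)$. So the sum of its jumps is non-negative. Estimate the jump at $y_j$ by the cell inequality with $k=\hat w_h(t',y_j)$, and the jump at $\hat y_j$ symmetrically. This gives
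\begin{equation}\label{eq:P}
\partial_tP+\partial_{t'}\hat P\le\|\kappa\|+\|\hat\kappa\|,
\end{equation}
where
\[
P=\sum_{h,j}|I_j|\,E_{h,j}\bigl(t,\hat w_h(t',y_j)\bigr),\qquad
\hat P=\sum_{h,j}|\hat I_j|\,\hat E_{h,j}\bigl(t',w_h(t,\hat y_j)\bigr).
\]
We have $\TV(\hat w)\le CM$ and $\|\hat w-\hat v\|\le CM\dx$. Therefore
\[
\bigl|P-\|v(t)-\hat v(t')\|\bigr|\le K\dt+\dx\,\TV(\hat w(t'))+\|(\hat w-\hat v)(t')\|\le CM\dx,
\]
and the same holds for $\hat P$.

Let $\tau=\sqrt{M\dx}$ and $t_1\le T$. If $\tau>1$ or $t_1<2\tau$, the claim follows from \eqref{eq:f1}. Otherwise test \eqref{eq:P} with $\beta(t)\omega_\tau(t-t')$, where $\beta$ is as in Step~4 with $\tau$ in place of $\theta$. We obtain
\[
\|v(t_1)-\hat v(t_1)\|\le\|v(0)-\hat v(0)\|+C\bigl(\|\kappa\|+\|\hat\kappa\|+\tau+M\dx/\tau\bigr),
\]
and $\|v(0)-\hat v(0)\|\le C\dx$.
\end{proof}

\subsection{Bounds on the total variation}
The proofs of (ii) and (iii) adapt two classical estimates: the singular mapping bound (see \cite{AJG}) and the discrete one-sided Lipschitz condition \cite{BO,GL}.
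\begin{proof}[Proof of Theorem~\ref{th:god}]
(i) Let $\theta=\dx^{1/3}$, and compare the given mesh with a finer one. On both, put friction only in the first cell of each road, with integral $\theta$. By \eqref{eq:f2} and \eqref{eq:f3} we may take $M=C/\theta$. By Lemma~\ref{lem:time} and \eqref{eq:f1}, the two solutions without friction differ by at most $C(\theta+\sqrt{\dx/\theta})\le C\theta$. Now let the finer mesh size tend to zero.

For (ii) and (iii) we use no friction. We show below that the total variation on a road is at most $C$ if $|f_h'|\ge c$, and at most $C|\log\dx|$ if $f_h''\le-c$. Applying Lemma~\ref{lem:time} to the mesh sizes $2^{-r}\dx$ and $2^{-r-1}\dx$ and summing over $r\ge0$ then gives both claims.

Fix a road. After replacing $u$ by $R-u$ if necessary and adding a constant to $g$, we may assume that $g$ decreases on $[0,\bar u]$, increases on $[\bar u,R]$, and vanishes at $\bar u\in\,]0,R[$. Put $g_+(z)=g(z\vee\bar u)$ and $g_-(z)=g(z\wedge\bar u)$. Then $G(a,b)=\max\{g_+(a),g_-(b)\}$, which equals $g_+(a)+g_-(b)$ if $a\le b$. For $j\ge1$ write $a=U_j$, $b=U_{j+1}$, and let $D_i=U_{i+1}-U_i$ for $i\ge0$.

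\smallskip\noindent\emph{The case $|g'|\ge c$.} We have $F_{j+1}\ge g_+(b)$ and $F_{j-1}\ge g_-(a)$. So if $D_j\ge0$,
\[
cD_j\le g_+(b)-g_+(a)+g_-(a)-g_-(b)\le F_{j+1}-2F_j+F_{j-1}.
\]
Since $\sum_j|F_j-F_{j-1}|\le K$, we get $\TV(U)\le R+2\sum_jD_j^+\le R+4K/c$.

\smallskip\noindent\emph{The case $g''\ge c$.} Extend $g$ to a convex $L$-Lipschitz function on $\R$. Suppose $D_{j-1},D_j,D_{j+1}\le\mu$, where $0<\mu\le R$. Then $F_{j+1}\ge G(b,b+\mu)$, $F_{j-1}\ge G(a-\mu,a)$ and $F_j\le g_+(a)+g_-(b)$. Hence at the next step $D_j$ is at most
\[
\Bigl[\frac{b-a}2-\lambda\bigl(g_+(b)-2g_+(a)+g_+(a-\mu)\bigr)\Bigr]
+\Bigl[\frac{b-a}2-\lambda\bigl(g_-(b+\mu)-2g_-(b)+g_-(a)\bigr)\Bigr].
\]
By the CFL condition, the first bracket does not decrease when $b$ is raised to $a+\mu$, and the second does not decrease when $a$ is lowered to $b-\mu$. Their sum is thus at most
\[
\mu-\lambda\int(\mu-|z-a|)^+\,dg_+'(z)-\lambda\int(\mu-|z-b|)^+\,dg_-'(z).
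\]
Either $a\ge\bar u-\mu/2$ or $b\le\bar u+\mu/2$. In the first case, $[\bar u,R]$ meets $[a-\frac34\mu,a+\frac34\mu]$ in an interval of length at least $\min\{\mu/4,R-\bar u\}$, on which $g_+''\ge c$. The second case is symmetric. So the new $D_j$ is at most $\mu-c_1\mu^2$, for a constant $c_1\in\,]0,1/R[$.

Define $\mu_0=R$ and $\mu_{r+1}=\mu_r-c_1\mu_r^2$, so that $0<\mu_r\le1/(c_1r)$. By induction on $r$, $D_j^s\le\mu_r$ whenever $j,s\ge r$. The variation of $U^s$ over the first $s+1$ cells is therefore at most $R+2\sum_{j=1}^s\mu_j\le C\log(s+2)$. The cells $j\ge s+1$ have not felt the junction. There $U^s$ agrees with the variation diminishing Godunov scheme on the whole line, with the datum extended by its first cell value, so its variation is at most $\TV(u^0)$. Since $s\le C/\dx$, we are done.
\end{proof}

\section{The rates $1/4$ and $1/3$ are optimal}\label{sec:sharp}
\begin{theorem}\label{th:sharp}
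Let $m,n\ge1$ and $R=1$, and let $\eta$ be a positive function with $\eta(0^+)=0$. There exist $C^\infty$ strictly concave fluxes satisfying \textbf{\upshape(F)} and \textbf{\upshape(NLD)}, and a Lipschitz compactly supported datum, such that the viscous solutions $u^\eps$ and the Godunov solutions $u^\Delta$ satisfy
\[
\limsup_{\eps\to0}\frac{\int_0^1\|u^\eps-u\|\,dt}{\eta(\eps)\,\eps^{1/4}}=\infty,\qquad
\limsup_{\dx\to0}\frac{\int_0^1\|u^\Delta-u\|\,dt}{\eta(\dx)\,\dx^{1/3}}=\infty.
\]
\end{theorem}
As in the blow-up example of \cite{ADGG}, we feed oscillations into a road near its critical density.

\subsection{Construction of the solution}
For $r\ge1$ let $b_r=4^{-r}$. Choose a strictly decreasing sequence $a_r\le2^{-r^2}b_r^4$ of reciprocals of odd integers, so small that
\begin{equation}\label{eq:param}
\eps_r=(a_r/b_r)^4,\qquad\dx_r=(a_r/b_r)^3\qquad\text{satisfy}\qquad\eta(\eps_r),\ \eta(\dx_r)\le b_r^5.
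\end{equation}

All outgoing roads carry the same flux $f$, symmetric about $\frac12$, with $f(0)=0$. Put $\ell_r(z)=a_r+a_r^3z$. Let $\zeta$ be smooth and non-decreasing, equal to $0$ near $\frac12$ and to $1$ near $1$. Define
\[
f'(\tfrac12-z)=
\begin{cases}
\ell_r(z),&b_r\le z\le2b_r,\\
\zeta(z/b_r)\ell_r(z)+(1-\zeta(z/b_r))\ell_{r+1}(z),&b_r/2\le z\le b_r.
\end{cases}
\]
Since $\ell_r>\ell_{r+1}$, the right-hand side has a positive derivative in $z$. Its $i$-th derivative on $[b_r/2,2b_r]$ is $O(a_rb_r^{-i})$, which tends to zero. Hence $f\in C^\infty$, $f''<0$ except at $\frac12$, and $|f'|\le1$. On $P_r=[\frac12-2b_r,\frac12-b_r]$ we have
\begin{equation}\label{eq:Pr}
a_r\le f'\le a_r+a_r^3,\qquad f''=-a_r^3,\qquad f(\tfrac12)-f\le4a_rb_r.
\end{equation}

Let $J_r=[1-2b_r,1-b_r]$. For $\tau\le1$ outside these intervals put $p(\tau)=(\tau-\frac12)^+$. On $J_r$, let $p$ run back and forth through $P_r$ with slope $\pm1/a_r$, starting from the left endpoint. It makes an odd number $1/a_r$ of passages, so $p$ is continuous. By \eqref{eq:Pr}, $f\circ p$ is $2$-Lipschitz.

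On the outgoing roads, for $0\le t<1$, assign the value $p(\tau)$ to the characteristic
\[
x=(t-\tau)f'(p(\tau)),\qquad\tau\le t.
\]
The $\tau$-derivative of the right-hand side is $-f'(p)+(t-\tau)f''(p)p'$. It is at most $-a_r+a_r^2<0$ on $J_r$, and it is negative elsewhere because $p'\ge0$ there. We obtain a locally Lipschitz solution with datum $0$ and trace $p(t)$.

On the incoming roads take the flux $A\rho(1-\rho)$ with $A=40n$. Define $\varrho(\tau)\in[0,\frac14]$ by $mA\varrho(1-\varrho)=nf(p(\tau))$ for $\tau\le1$, and by $\varrho(\tau)=\varrho(2-\tau)$ for $\tau\ge1$. Then $|\varrho'|\le4n/A$, and $\varrho$ is supported in $[\frac12,\frac32]$. In the reflected variable, assign the value $\varrho(\tau)$ to the characteristic
\[
x=(\tau-t)A(1-2\varrho(\tau)),\qquad\tau\ge t\ge0.
\]
The $\tau$-derivative is at least $A/2-16n>0$. This defines a Lipschitz solution with compactly supported datum.

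The traces $(\varrho,\dots,\varrho,p,\dots,p)$ belong to $\GV$, with junction value $p(t)$. Indeed the fluxes balance, and for $h\le m$ the function $g_h$ decreases on $[0,\frac12]$, so $G_h(p,\varrho)=g_h(\varrho)$. The uniqueness proof is local in time, so we have constructed the admissible solution $u$ for $t<1$.

\subsection{Both approximations erase the oscillations}
\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Fix one outgoing road and a large $r$. We drop the index $r$, and constants are independent of it. Let $J'$ be the middle half of $J$, and set
\[
\mathcal R=\{(t,x):\ ab/4\le x\le ab/2,\ \ t-x/a\in J'\},\qquad y=a^2b.
\]
Then $|\mathcal R|=ab^2/8$, and $0<t<1$ on $\mathcal R$. By \eqref{eq:Pr}, the characteristic through a point $(t,x)$ of $\mathcal R$ or $\mathcal R+(0,y)$ leaves the junction at a time in $[t-x/a,\,t-x/a+a^2]\subset J$. At such points $u\in P$ and $|u(t,x)-p(t-x/a)|\le a$. On $J'$, the function $|p(\tau-ab)-p(\tau)|$ has period $ab$ and mean $b/2$ over a period. Hence, for large $r$,
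\begin{equation}\label{eq:osc}
\iint_{\mathcal R}|u(t,x+y)-u(t,x)|\,dx\,dt\ge\frac b4|\mathcal R|=\frac{ab^3}{32}.
\end{equation}
Let $\pi$ be the projection of $[0,1]$ onto $P$. We claim that both $w=\pi(u^\eps)$ and $w=\pi(u^\Delta)$ satisfy
\begin{equation}\label{eq:smooth}
\iint_{\mathcal R}|w(t,x+y)-w(t,x)|^2\,dx\,dt\le Cy^2\,\frac{b^5}{a^3}.
\end{equation}

\smallskip\noindent\emph{The viscous solution.}
Consider the entropy pair given by $\mathcal E'=\pi-\min P$, $\mathcal Q'=\mathcal E'f'$ and $\mathcal E(0)=\mathcal Q(0)=0$. We have $0\le\mathcal E\le b$. By \eqref{eq:Pr}, and since $f'\le0$ on $[\frac12,1]$, we also have $\mathcal Q\le4ab^2$ on $[0,1]$. Inside the road,
\[
\mathcal E(u^\eps)_t+\mathcal Q(u^\eps)_x=\eps\,\mathcal E(u^\eps)_{xx}-\eps w_x^2.
\]
Take a smooth non-decreasing $\chi$ that vanishes near $0$, equals $1$ for $x\ge ab/4$, and satisfies $\int|\chi''|\le C/(ab)$. We may integrate against $\chi$, since $u^\eps(t)$ is bounded in $L^1$ by contraction. The datum on this road is zero, so
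\[
\int_0^1\!\!\int\chi\,w_x^2\,dx\,dt\le\frac{4ab^2}{\eps}+\frac Ca\le C\frac{b^5}{a^3}.
\]
This gives \eqref{eq:smooth}.

\smallskip\noindent\emph{The Godunov solution.}
If $U_1\le\frac12$, then $G(U_0,U_1)=f(U_0\wedge\frac12)$. Replace $U_0$ by $U_0\wedge\frac12$. By induction, all values on this road stay in $[0,\frac12]$ and obey
\[
U_j^{s+1}=U_j^s-\lambda\bigl(f(U_j^s)-f(U_{j-1}^s)\bigr).
\]
For $k\in P$ write $U_j^{s+1}-k=\alpha_1+\alpha_2$, where
\[
\alpha_1=U_j^s-k-\lambda\bigl(f(U_j^s)-f(k)\bigr),\qquad\alpha_2=\lambda\bigl(f(U^s_{j-1})-f(k)\bigr).
\]
The non-negative number $\mathcal D_j^s(k)=\alpha_1^++\alpha_2^+-(\alpha_1+\alpha_2)^+$ equals
\[
(U_j^s-k)^+-(U_j^{s+1}-k)^+-\lambda\bigl[(f(U_j^s)-f(k))^+-(f(U_{j-1}^s)-f(k))^+\bigr].
\]
Summing and using \eqref{eq:Pr}, we get $\dx\sum_{s\dt\le1}\sum_j\mathcal D_j^s(k)\le Cab$.

Put $w_j^s=\pi(U_j^s)$. If $k$ lies strictly between $w^s_{j-1}$ and $w^s_j$, then $\alpha_1\alpha_2<0$. By \eqref{eq:Pr} and the CFL condition,
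\[
\mathcal D_j^s(k)=\min\{|\alpha_1|,|\alpha_2|\}\ge\lambda a\min\{|w_j^s-k|,|w^s_{j-1}-k|\}.
\]
Thus $\int_P\mathcal D_j^s(k)\,dk\ge\lambda a(w_j^s-w_{j-1}^s)^2/4$, and
\[
\sum_{s\dt\le1}\dt\sum_j\frac{(w_j^s-w^s_{j-1})^2}{\dx}\le\frac{Cb^2}{\dx}=C\frac{b^5}{a^3}.
\]
Since $\dx\le y$, this again gives \eqref{eq:smooth}.

\smallskip\noindent\emph{Conclusion.}
By \eqref{eq:smooth} and the Cauchy--Schwarz inequality,
\[
\iint_{\mathcal R}|w(t,x+y)-w(t,x)|\,dx\,dt\le Cab^{9/2}.
\]
The map $\pi$ is $1$-Lipschitz and fixes $u$ on $\mathcal R$ and on $\mathcal R+(0,y)$. Comparing with \eqref{eq:osc}, we see that both time-integrated errors are at least $ab^3/100$ for large $r$. By \eqref{eq:param}, $ab^3=b^4\eps^{1/4}=b^4\dx^{1/3}$. So both quotients in the theorem are at least $1/(100\,b_r)$, which tends to infinity.
\end{proof}

\end{document}
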